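\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\LSF}{\Lambda_{\mathrm{SF}}^{\mathrm{all}}}
\newcommand{\LUSP}{\Lambda_{\mathrm{usp}}}
\newcommand{\sub}{\mathcal S}

\title{The upper semi-Fredholm radius without subprojectivity:\\ a counterexample and two obstructions}
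\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LSF(X)$ be the best constant in the comparison $d_+(T)\le C\inn(T)$ between the upper semi-Fredholm radius and Schechter's quantity, for operators from $X$ into arbitrary targets. Azzouz asked whether $\LSF(X)<\infty$ forces $X$ to be uniformly subprojective. The answer is negative. For each $\varepsilon>0$ we construct a reflexive space with an unconditional basis in which every closed infinite-dimensional subspace has comparison constant at most $1+\varepsilon$, and no such subspace is subprojective.

In the other direction, the comparison constant equals the uniform subprojectivity constant on all subspaces of real $L_p$, $1\le p<\infty$, and on all real $C(K)$-spaces. It is therefore infinite on $L_p(0,1)$, $1<p<2$, and on $C[0,1]$. It is also infinite on every separable hereditarily indecomposable space.
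\end{abstract}

\section{Introduction}

An operator $T:X\to Y$ lies outside the upper semi-Fredholm class $\Phi_+$ exactly when it has arbitrarily small restrictions to infinite-dimensional subspaces. Two numbers measure how far $T$ is from this situation:
\[
 d_+(T)=\dist\bigl(T,\cL(X,Y)\setminus\Phi_+\bigr),\qquad
 \inn(T)=\inf_{M\in\sub(X)}\|T|_M\|.
\]
Here $\sub(X)$ is the family of closed infinite-dimensional subspaces. The first is the radius considered by Zem\'anek \cite{Zem84}, and the second goes back to Schechter \cite{Sch72}. One always has $\inn\le d_+$, and Gonz\'alez and Martin\'on showed that no universal reverse estimate exists \cite{GM12}.

Azzouz \cite{Az} fixed the domain and introduced the least constant $\LSF(X)$ for which $d_+(T)\le\LSF(X)\inn(T)$ for all $Y$ and $T$. For $H\in\sub(X)$, let $a_X(H)$ be the infimum of the norms of projections of $X$ onto infinite-dimensional subspaces of $H$, and put $\LUSP(X)=\sup_Ha_X(H)$. The space is \emph{subprojective} if every $a_X(H)$ is finite \cite{Whi64}, and \emph{uniformly subprojective} if $\LUSP(X)$ is finite \cite{OiSp15}. The inequality $\LSF\le\LUSP$ leads to the central question of \cite{Az}.

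\begin{problem}[{\cite[Problem 1.1]{Az}}]\label{prob:main}
Does a finite value of $\LSF(X)$ imply that $X$ is uniformly subprojective?
\end{problem}

That paper obtains a positive answer under a lifting hypothesis, and deduces $\LSF=\LUSP$ on $\mathcal L_1$-spaces. We show that in general not even subprojectivity follows, however close the constant is to its least possible value $1$.

\begin{theoremA}
For every $\varepsilon>0$ there is a reflexive space $X$ with a $1$-unconditional basis, over either scalar field, such that every $Y\in\sub(X)$ satisfies $\LSF(Y)\le1+\varepsilon$ and no $Y\in\sub(X)$ is subprojective.
\end{theoremA}

This also refutes the general statement proposed at the end of \cite[Problem 6.1]{Az}, that $\LSF$ is infinite whenever some subspace contains no uniformly subprojective subspace.

The starting point is that the comparison does not need a projection. If $R$ maps $X$ into $M$ and $I-R\notin\Phi_+$, then $d_+(T)\le\|TR\|\le\|R\|\,\|T|_M\|$. A backward shift along a block sequence is such an operator. We build backward shifts into the norm, with ranges in every block subspace, while preventing motion in the forward direction. A spectral argument shows that a projection onto a sufficiently flat subspace would require motion in both directions.

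Much of the framework is classical. Rapidly increasing sequences and their comparison with a fixed basis come from Schlumprecht's space \cite{Sch91,AS03}. The coding is that of Maurey--Rosenthal and Gowers--Maurey \cite{MR77,GoMa93}, applied to supports as in Gowers' solution of the hyperplane problem \cite{Gow94}. Prescribed operators are built into a norm in \cite{GoMa97}. An $\ell_2$-sum over all weights appears in \cite{OS95}, and a scale of lower $\ell_p$-estimates in \cite{BFM15}. What is added here is a one-sided family of shifts that reaches every subspace, with estimates showing that Gowers' argument survives it.

On classical spaces the answer to Problem~\ref{prob:main} remains positive, and liftings are not needed. For $H\in\sub(X)$ and $0<\varepsilon\le1$, let $J_\varepsilon$ be the identity from $X$ into the norm $\max\{\varepsilon\|x\|,\dist(x,H)\}$, so that $\inn(J_\varepsilon)=\varepsilon$. A space is \emph{superprojective} if each closed subspace of infinite codimension lies in a complemented subspace of infinite codimension. Examples are $c_0$ and $\ell_p$, $1<p<\infty$ \cite{Whi64,GP16}.

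\begin{theoremB}
Let $H\in\sub(X)$ be superprojective. Then $a_X(H)\le\LUSP(H)\LSF(X)$, and if $a_X(H)=\infty$ then $d_+(J_\varepsilon)=1$ for all $0<\varepsilon\le1$. Moreover, $\LSF(X)=\LUSP(X)$ whenever $X$ is a closed subspace of a real $L_p(\mu)$, $1\le p<\infty$, or a real $C(K)$-space.
\end{theoremB}

This answers the finiteness questions for $L_p(0,1)$, $1<p<2$, and for $C[0,1]$ in \cite[Problems 6.2 and 6.3]{Az}. For the Gaussian renormings of $L_1(0,1)$ it replaces the lower bound of order $\sqrt\varepsilon$ in \cite[Corollary 4.8]{Az} by the exact radius $1$.

For hereditarily indecomposable (H.I.) spaces, \cite[Theorem C]{Az} gives $\LSF=\infty$ under any one of three assumptions on the strictly singular endomorphisms. In the separable case none of them is needed.

\begin{theoremC}
Every separable H.I. space $X$ has $\LSF(X)=\infty$.
\end{theoremC}

The proof combines the geometric averaging in Cohen's factorization theorem \cite{Coh59} with an ordinal index of the kind used for strictly singular operators in \cite{ADST09,Bea11}.

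Section~\ref{sec:proj} gives the obstruction to projections. Section~\ref{sec:space} constructs the space, and Section~\ref{sec:A} proves Theorem A. Theorems B and C are proved in Sections~\ref{sec:B} and~\ref{sec:C}. Section~\ref{sec:questions} lists the cases left undecided.

\subsection{Notation and elementary facts}

The quotient map onto $X/H$ is $q_H$. An operator is outside $\Phi_+$ if it tends to zero along a bounded sequence with no convergent subsequence. We use two results of \cite[Proposition 2.3 and Corollary 3.4]{Az}: $\LSF(X)\le\LUSP(X)$, and
\begin{equation}\label{eq:compl}
 a_X(N)\le\LUSP(N)\,\LSF(X)\qquad\text{if $N\in\sub(X)$ is complemented.}
\end{equation}
Also, $\LUSP$ equals $1$ on $\ell_p$ and $c_0$, and does not increase on passing to subspaces.

For $x\in c_{00}$ and $A\subset\mathbb N$, the restriction of $x$ to $A$ is $Ax$. We write $x<y$ if $\max\supp x<\min\supp y$, while $\le$ between vectors is the coordinatewise order. Intervals are intervals of integers. A seminorm $\nu$ on $c_{00}$ is a \emph{lattice seminorm} if $|x|\le|y|$ implies $\nu(x)\le\nu(y)$. For such $\nu$ and $p>1$ put
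\[
 V_p(x;\nu)=\sup\Bigl\{\Bigl(\sum_l\nu(F_lx)^p\Bigr)^{1/p}:\ F_l\text{ disjoint intervals}\Bigr\}.
\]
This is a lattice seminorm. It decreases with $p$, and its $p$th power is superadditive on successive vectors.

\begin{lemma}\label{lem:cut}
Let $z_1,\dots,z_n$ be supported in successive intervals $I_1,\dots,I_n$. Let $\omega\ge0$ be a function on the subintervals of $[1,n]$ with $\sum_l\omega(G_l)\le\omega([1,n])$ for disjoint $G_l$. Suppose that $V_p(z_i;\nu)^p\le\omega(\{i\})$ and $\nu(\sum_{i\in G}z_i)^p\le\omega(G)$ for all $i$ and $G$. Then
\[
 V_p\Bigl(\sum_iz_i;\nu\Bigr)\le3^{1-1/p}\,\omega([1,n])^{1/p}.
\]
\end{lemma}
\begin{proof}
Given disjoint intervals $F_l$, let $G_l=\{i:I_i\subset F_l\}$ and let $B$ be the set of indices in no $G_l$. The restriction of $\sum z_i$ to $F_l$ is the sum of $\sum_{G_l}z_i$ and at most two vectors $F_lz_i$ with $i\in B$. Apply H\"older's inequality to these three terms and sum over $l$. The result is at most $3^{p-1}(\sum_l\omega(G_l)+\sum_{i\in B}\omega(\{i\}))$, where empty $G_l$ are omitted.
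\end{proof}

\section{Alternating sequences and projections}\label{sec:proj}

Following \cite{FR09}, a basis has the \emph{Casazza property} if no two block sequences $(u_t)$, $(v_t)$ with $u_1<v_1<u_2<v_2<\cdots$ are equivalent. The property passes to block bases.

\begin{proposition}\label{prop:flat}
Let $Z$ be reflexive with a normalized $1$-unconditional basis $(z_n)$ that has the Casazza property. If $N\in\sub(Z)$ and $\|z_n^*|_N\|\to0$, then $N$ is not complemented in $Z$.
\end{proposition}
\begin{proof}
We may assume complex scalars. Indeed, the complexification with norm $\|\sum|a_n|z_n\|$ inherits the hypotheses, since a block sequence is equivalent to the sequence of its moduli.

Suppose that $P$ is a projection onto $N$. Let $Q_s$, $s\ge0$, interpolate the basis projections linearly, and put $B_s=PQ_s|_N$. These finite-rank operators on $N$ depend norm-continuously on $s$ and tend strongly to $I$. Let $\Gamma$ be the circle $|\lambda-1|=1/2$. We claim that there are $s_t\to\infty$, $\lambda_t\in\Gamma$ and unit vectors $y_t\in N$ with
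\begin{equation}\label{eq:approx}
 \|B_{s_t}y_t-\lambda_ty_t\|\to0.
\end{equation}
Otherwise the operators $\lambda-B_s$, for $\lambda\in\Gamma$ and $s\ge s_0$, are uniformly bounded below. They have index zero, so their inverses exist and are uniformly bounded. The Riesz projections $\Pi_s=(2\pi i)^{-1}\int_\Gamma(\lambda-B_s)^{-1}d\lambda$ have finite rank, which is constant by continuity. But
\[
 (\lambda-B_s)^{-1}-(\lambda-1)^{-1}=(\lambda-1)^{-1}(\lambda-B_s)^{-1}(B_s-I)
\]
shows that $\Pi_s\to I$ strongly. This is impossible because $\dim N=\infty$.

Put $u_t=Q_{\lfloor s_t\rfloor}y_t$ and $v_t=y_t-u_t$. Since $\|z_n^*|_N\|\to0$, \eqref{eq:approx} gives
\begin{equation}\label{eq:both}
 \|Pu_t-\lambda_t(u_t+v_t)\|\to0,\qquad \|Pv_t-(1-\lambda_t)(u_t+v_t)\|\to0.
\end{equation}
The sequence $(v_t)$ is weakly null by reflexivity. As $|1-\lambda_t|=1/2$, so are $(y_t)$ and $(u_t)$. As also $|\lambda_t|\ge1/2$, both $(u_t)$ and $(v_t)$ are eventually bounded away from zero.

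After passing to a subsequence and truncating, we may assume that $u_1<v_1<u_2<\cdots$ and that the errors in \eqref{eq:both} are summable. By unconditionality,
\[
 \tfrac12\Bigl\|\sum a_t(u_t+v_t)\Bigr\|\le\|P\|\Bigl\|\sum a_tu_t\Bigr\|+C\max_t|a_t|\le C'\Bigl\|\sum a_tu_t\Bigr\|,
\]
and likewise for $(v_t)$. Both sequences are therefore equivalent to $(u_t+v_t)$, a contradiction.
\end{proof}

\section{The construction}\label{sec:space}

\subsection{Parameters and norm}

Fix $0<\varepsilon<1$. For $j\ge0$ put $c_j=1+4^{-j}\varepsilon$ and $b_j=1+4^{-j}\varepsilon/2$, so that $2>c_j>b_j>c_{j+1}>1$. Choose small $\delta_j\in(0,1)$, and then exponents $3/2\ge p_0>p_1>\dots>1$ close to $1$, such that with $\kappa_j=1-1/p_j$,
\begin{equation}\label{eq:par1}
 c_{j+1}\bigl((3\delta_j^{-2})^{\kappa_j}+\delta_j^{1/4}\bigr)\le\gamma_j:=3^{-\kappa_j}b_j .
\end{equation}
Note that $3^{\kappa_j}<2$ and $c_{j+1}\le\gamma_j$. For $j\ge1$ choose successively $\theta_j\in(0,1/12)$ and positive integers $n_j,L_j$ such that $\theta_{j+1}\le\theta_j/2$, $1+\theta_j<c_j/c_{j+1}$, and
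\begin{equation}\label{eq:par2}
 n_j^{1/p_{j-1}}\le\theta_j^3n_j^{1/p_j},\qquad
 2n_j(b_j/c_j)^{L_j}\le1,\qquad
 2(L_j+1)n_j^2\theta_{j+1}\le1 .
\end{equation}

Call $j\ge1$ a \emph{special}, \emph{reading} or \emph{test} index according as $j\equiv0,1,2\pmod3$. Reading and test indices are \emph{ordinary}. We fix two codings.
\begin{itemize}
\item A map $\pi$ from the reading indices onto the nonnegative rational vectors of $c_{00}$, taking each value infinitely often.
\item An injection $\sigma$ from the pairs $(k,A)$, with $k\in\mathbb N$ and $A$ finite and nonempty, into the test indices, with $\sigma(k,A)>\max A$.
\end{itemize}
For special $j$, a \emph{$j$-special sequence} is a sequence $(k_l,A_l)_{l\le n_j}$ of such pairs in which $k_1>j$ is a test index, $k_l<\min A_l$, and $k_{l+1}=\sigma(k_l,A_l)$.

We shall define lattice seminorms $\|\cdot\|_j$, $j\ge1$, on $c_{00}$. They determine, for $j\ge0$,
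\[
 \tau_j(x)=\Bigl(\sum_{k>j}\bigl(|x(k)|^2+\|x\|_k^2\bigr)\Bigr)^{1/2},\qquad N_j(x)=V_{p_j}(x;\tau_j).
\]
A vector $x$ is \emph{$r$-good} if it is supported in $(r,\infty)$ and
\begin{equation}\label{eq:good}
 N_k(x)<c_{k+1}\quad(0\le k<r),\qquad \tau_r(x)<\theta_r .
\end{equation}
A \emph{chain} is a sequence of reading indices $r_0<r_1<\dots<r_{d+1}$ with the following property. Put $I_s=(r_s,r_{s+1})$. For $1\le s\le d$, the vector $x_s=\pi(r_s)$ is $r_{s-1}$-good and supported in $I_{s-1}$. The associated \emph{shift} is the nonlinear map
\[
 Ex=\sum_{s=1}^da_sx_s,\qquad a_s=\|I_sx\|_{r_s}.
\]
Let $\cE_j$ be the set of shifts with $r_0>j$. The defining equations are
\begin{align}
 \|x\|_j&=\theta_jN_j(x)&&(j\text{ ordinary}),\label{eq:ord}\\
 \|x\|_j&=\max\Bigl\{[x]_j,\ c_j^{-1}\sup_{E\in\cE_j}\|Ex\|_j\Bigr\}&&(j\text{ special}),\label{eq:spec}
\end{align}
where
\[
 [x]_j=\theta_j\sup\Bigl\{\Bigl(\sum_{l\le n_j}\|A_lx\|_{k_l}^{p_j}\Bigr)^{1/p_j}:\ (k_l,A_l)\text{ is $j$-special}\Bigr\}\le\theta_jN_j(x).
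\]

These equations form a recursion. Suppose that everything is defined for vectors supported in $[1,n-1]$, and let $x$ be supported in $[1,n]$. Put $\|x\|_j=0$ for $j\ge n$, and define $\|x\|_j$ for $j=n-1,\dots,1$ in turn. Only terms with $r_s<n$ contribute to $Ex$. There are finitely many possibilities for these terms, and their vectors $x_s$ are supported in $[1,n-1]$, where goodness has been decided. For $E\in\cE_j$ the numbers $a_s$ involve only indices larger than $j$, and $\|Ex\|_j$ is already known. By induction, $\|x\|_j$, $\tau_j(x)$ and $N_j(x)$ are lattice seminorms that depend only on the coordinates in $(j,\infty)$.

A shift is monotone in $|x|$, absolutely homogeneous and subadditive, and it lowers the maximum of the support. A \emph{word} $W$ is a composition of $|W|\ge0$ shifts. Iterating \eqref{eq:spec} gives
\begin{equation}\label{eq:words}
 \|x\|_j=\sup\{c_j^{-|W|}[Wx]_j:\ W\text{ a word in }\cE_j\}\qquad(j\text{ special}).
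\end{equation}

Let $X$ be the completion of $c_{00}$ in the norm $\|x\|=N_0(x)$. The unit vectors form a $1$-unconditional basis. Since $p_0\le2$, for disjoint intervals $F_t$ we have
\begin{equation}\label{eq:l2}
 \sum_k\|x\|_k^2\le\|x\|^2,\qquad \sum_t\|F_tx\|^2\le\|x\|^2 .
\end{equation}

\subsection{Estimates for shifts}

\begin{lemma}\label{lem:shift}
\textup{(a)} If $j\ge0$ and $E\in\cE_j$, then $N_j(Ex)\le b_jN_j(x)$.

\textup{(b)} For every shift $E$ and every $k\ge1$,
\[
 \|Ex\|_k\le c_k\|x\|_k+a_s\|x_s\|_k ,
\]
where $s=s(k)\in[1,d]$ is determined by $r_{s-1}\le k<r_s$. The last term is omitted if there is no such $s$.
\end{lemma}
\begin{proof}
Work with vectors supported in $[1,n]$ and use downward induction on $j$. For $j\ge n$ there is nothing to prove. Assume (a) for all indices larger than $j$.

Let $k>j$. For $E'\in\cE_k$ we have $\|E'x\|_k\le c_k\|x\|_k$, by (a) if $k$ is ordinary and by \eqref{eq:spec} if $k$ is special. In an arbitrary shift, the terms with $r_s\le k$ are invisible to $\|\cdot\|_k$, and the terms with $r_{s-1}>k$ form a member of $\cE_k$. At most one term remains. This proves (b) for $k>j$.

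Now let $E\in\cE_j$. By \eqref{eq:good}, $\tau_j(x_s)\le N_j(x_s)\le c_{j+1}$. The $x_s$ are disjointly supported, so (b) and Minkowski's inequality give
\begin{equation}\label{eq:additive}
 \tau_j(Ex)\le c_{j+1}\tau_j(x)+\Bigl(\sum_sa_s^2\tau_j(x_s)^2\Bigr)^{1/2}
 \le c_{j+1}\bigl(\tau_j(x)+\|a\|_2\bigr).
\end{equation}
Suppose that $N_j(x)=1$. Since $a_s\le\tau_j(I_sx)$, we have $\|a\|_{p_j}\le1$. Hence $B=\{s:a_s>\delta_j\}$ has at most $\delta_j^{-2}$ elements, and $\sum_{s\notin B}a_s^2\le\delta_j^{2-p_j}\le\delta_j^{1/2}$. Obtain $x^\circ$ from $x$ by deleting the intervals $I_s$, $s\in B$. Then $Ex=Ex^\circ+\sum_Ba_sx_s$, and \eqref{eq:additive} for $x^\circ$ yields
\[
 \tau_j(Ex)\le c_{j+1}\Bigl(\tau_j(x^\circ)+\sum_{s\in B}\tau_j(I_sx)+\delta_j^{1/4}\Bigr).
\]
The deleted intervals and the gaps they leave are at most $3\delta_j^{-2}$ disjoint intervals. By H\"older's inequality, the first two terms in the bracket total at most $(3\delta_j^{-2})^{\kappa_j}$. Thus \eqref{eq:par1} gives $\tau_j(Ex)\le\gamma_jN_j(x)$, and by homogeneity this holds for all $x$.

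For an interval $G\subset[1,d]$, let $I_G$ be the smallest interval containing the $I_s$, $s\in G$. Then $E(I_Gx)=\sum_Ga_sx_s$, so $\tau_j(\sum_Ga_sx_s)\le\gamma_jN_j(I_Gx)$. Also $N_j(a_sx_s)\le c_{j+1}a_s\le\gamma_jN_j(I_sx)$. Lemma~\ref{lem:cut} with $\omega(G)=(\gamma_jN_j(I_Gx))^{p_j}$ gives $N_j(Ex)\le3^{\kappa_j}\gamma_jN_j(x)=b_jN_j(x)$.
\end{proof}

By \eqref{eq:words} and Lemma~\ref{lem:shift}(a), the inequality $\|x\|_j\le\theta_jN_j(x)$ now holds for every $j\ge1$. Put
\[
 D_j(x)=V_{p_{j-1}}(x;\tau_j),\qquad\text{so that}\quad\tau_j\le D_j\le N_j .
\]
For $x$ supported in $(j,\infty)$ we have $\tau_{j-1}(x)\le\|x\|_j+\tau_j(x)$, and hence
\begin{equation}\label{eq:step}
 N_{j-1}(x)\le V_{p_{j-1}}(x;\|\cdot\|_j)+D_j(x)\le\theta_jN_j(x)+D_j(x).
\end{equation}
In particular $N_{j-1}(x)\le(1+\theta_j)N_j(x)$, so
\begin{equation}\label{eq:mono}
 N_k(x)\le\frac{c_{k+1}}{c_{m+1}}N_m(x)\le2N_m(x)\qquad(k\le m<\min\supp x).
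\end{equation}

The next lemma says that short words can move a given vector substantially onto only boundedly many disjoint intervals. It relies on the facts that the index $r_s$ determines the vector $x_s$, and that the weights are summed in $\ell_2$.

\begin{lemma}\label{lem:jump}
For $x\in c_{00}$, disjoint intervals $F_t$ and $d\ge0$,
\[
 \sum_t\ \sup_{|W|=d}\|F_tWx\|^2\le36^d\|x\|^2 .
\]
\end{lemma}
\begin{proof}
Put $\alpha_d(k)=\sup_{|W|=d}\|Wx\|_k$ and $\beta_d(t)=\sup_{|W|=d}\|F_tWx\|$. Below, $r$ ranges over the reading indices with $\|\pi(r)\|\le2$. By \eqref{eq:good} these include the indices $r_s$ of all terms of all shifts. Lemma~\ref{lem:shift}(b), applied to the last shift of a word, gives
\[
 \alpha_{d+1}(k)\le2\alpha_d(k)+\sup_r\alpha_d(r)\|\pi(r)\|_k .
\]
Let $F$ be a finite interval. If $x_s$ meets $F$ and $I_s\not\subset F$, then $r_{s-1}<\max F<r_{s+1}$, which holds for at most two values of $s$. The other terms of $FEz$ are dominated by $E(Fz)$. By Lemma~\ref{lem:shift}(a),
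\[
 \beta_{d+1}(t)\le2\beta_d(t)+2\sup_r\alpha_d(r)\|F_t\pi(r)\| .
\]
Bound the suprema over $r$ by $\ell_2$-sums, and apply \eqref{eq:l2} to $\pi(r)$. This gives $\|\alpha_{d+1}\|_2\le4\|\alpha_d\|_2$ and $\|\beta_{d+1}\|_2\le2\|\beta_d\|_2+4\|\alpha_d\|_2$. Since $\|\alpha_0\|_2,\|\beta_0\|_2\le\|x\|$, we obtain $\|\beta_d\|_2\le6^d\|x\|$.
\end{proof}

\subsection{Exact vectors}

\begin{lemma}\label{lem:ris}
Let $1\le j\le m_1<\dots<m_{n+1}$ with $n\le n_j$. Suppose that $y_i$ is supported in $(m_i,m_{i+1}]$ and $N_{m_i}(y_i)\le1$. Then $D_j(\sum_iy_i)\le6n^{1/p_{j-1}}$.
\end{lemma}
\begin{proof}
Let $k>j$. If $k\ge m_{i+1}$ then $\|y_i\|_k=0$, and if $k\le m_i$ then $\|y_i\|_k\le2\theta_k$ by \eqref{eq:mono}. For each $k$, at most one index $i$ is left. Since $\tau_j(y_i)\le N_j(y_i)\le2$, for any set $G$ of $g\ge1$ indices Minkowski's inequality and \eqref{eq:par2} give
\[
 \tau_j\Bigl(\sum_Gy_i\Bigr)\le\Bigl(\sum_G\tau_j(y_i)^2\Bigr)^{1/2}+2g\sum_{k>j}\theta_k\le2\sqrt g+1\le3g^{1/p_{j-1}} .
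\]
Also $D_j(y_i)\le2$. Apply Lemma~\ref{lem:cut} with $\omega(G)=3^{p_{j-1}}|G|$.
\end{proof}

For an ordinary index $r$, call $z$ \emph{$r$-exact} if it is supported in $(r,\infty)$, $\|z\|_r=1$ and $D_r(z)<\theta_r$. In that case \eqref{eq:step} and \eqref{eq:ord} give
\begin{equation}\label{eq:exact}
 N_{r-1}(y)\le\|y\|_r+\theta_r\qquad\text{whenever }|y|\le|z| .
\end{equation}
Since $1+\theta_r<c_r/c_{r+1}$, it follows from \eqref{eq:mono} that $r$-exact vectors are $r$-good. In particular $1\le\|z\|\le2$.

Let $(w_t)$ be a block sequence, written as $w_t=u_t+v_t$ with $u_t<v_t$. We allow $v_t=0$. For a finite sum $z=\sum a_tw_t$ put $z'=\sum a_tu_t$ and $z''=\sum a_tv_t$. For a fixed $L\ge1$ define
\[
 \phi(z)=\sup_{|W|\le L}\|(\supp z'')\,Wz'\| .
\]
This function is absolutely homogeneous. Moreover $\phi(w_t)=0$, because words do not raise the maximum of the support.

\begin{lemma}\label{lem:exact}
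For every ordinary $r$ and every $\eta>0$, there is an $r$-exact $z\in\spn(w_t)$ with $\phi(z)<\eta$.
\end{lemma}
\begin{proof}
\emph{Selection.} Let $(y_i)$ be a bounded block sequence of $(w_t)$ with $\phi(y_i)\to0$. We claim that for all $n$ and $\eta>0$ there are $n$ of its terms all of whose subsums satisfy $\phi<\eta$. Let $F_i$ be the smallest interval containing $\supp y_i$, and put $\Delta(i,h)=\sup_{|W|\le L}\|F_iWy_h'\|$. By subadditivity of words,
\[
 \phi\Bigl(\sum_{i\in G}y_i\Bigr)\le\sum_{i\in G}\phi(y_i)+\sum_{i,h\in G,\ i<h}\Delta(i,h).
\]
By Lemma~\ref{lem:jump}, the number of $i$ with $\Delta(i,h)>\eta/(2n^2)$ is bounded independently of $h$. Ramsey's theorem therefore gives an infinite set in which no pair $i<h$ satisfies this inequality. Take $n$ sufficiently late terms of that set.

\emph{Averages.} Given $m\ge1$ and $\eta>0$, we find $y\in\spn(w_t)$, supported in $(m,\infty)$, with
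\begin{equation}\label{eq:avg}
 N_m(y)=1,\qquad\tau_m(y)\ge1/2,\qquad\phi(y)<\eta .
\end{equation}
Choose an ordinary $k\in\{m+1,m+2\}$, and normalize in $N_m$ the $w_t$ supported beyond $k$. By \eqref{eq:mono} they satisfy $\|w_t\|\le2$ and $N_k(w_t)\ge1/2$. Select $n_k$ of them, $z_1<\dots<z_{n_k}$, all of whose subsums satisfy $\phi<\eta$. By \eqref{eq:par2},
\[
 \tau_m\Bigl(\sum z_i\Bigr)\ge\Bigl\|\sum z_i\Bigr\|_k\ge\tfrac12\theta_kn_k^{1/p_k}\ge n_k^{1/p_m}.
\]
Let the interval $G\subset[1,n_k]$ maximize $\rho=\tau_m(\sum_Gz_i)|G|^{-1/p_m}$. Then $\rho\ge1$, and Lemma~\ref{lem:cut} with $\omega(G')=\rho^{p_m}|G'|$ gives $1\le N_m(\sum_Gz_i)\le2\tau_m(\sum_Gz_i)$. Normalizing $\sum_Gz_i$ in $N_m$ proves \eqref{eq:avg}.

\emph{Exact vectors.} Choose $r\le m_1<m_2<\cdots$ and $y_i\in\spn(w_t)$ supported in $(m_i,m_{i+1}]$, with $N_{m_i}(y_i)=1$, $\tau_{m_i}(y_i)\ge1/2$ and $\phi(y_i)\to0$. They are bounded by \eqref{eq:mono}. Select $n_r$ of them whose sum $y$ has $\phi(y)<\eta$. Since $\tau_r\ge\tau_{m_i}$, we have $\|y\|_r\ge\frac12\theta_rn_r^{1/p_r}\ge1$. Lemma~\ref{lem:ris} and \eqref{eq:par2} give
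\[
 D_r(y)\le6n_r^{1/p_{r-1}}\le12\theta_r^2\|y\|_r<\theta_r\|y\|_r .
\]
Take $z=y/\|y\|_r$.
\end{proof}

\section{Comparison without projections}\label{sec:A}

\subsection{A backward shift into every block subspace}

\begin{proposition}\label{prop:R}
For every block subspace $Z\subset X$ there are an operator $R:X\to Z$ with $\|R\|\le b_0$ and a normalized block sequence $(y_n)$ in $Z$ with $\|y_n-Ry_n\|\to0$.
\end{proposition}
\begin{proof}
Fix a reading index $r_0$. Given $r_{s-1}$, Lemma~\ref{lem:exact} provides an $r_{s-1}$-exact $z_s\in Z$. The inequalities \eqref{eq:good} are strict, so there is an $r_{s-1}$-good rational vector $x_s\ge|z_s|$ with the same support. Choose a reading index $r_s>\max\supp z_s$ with $\pi(r_s)=x_s$. Every initial segment of $(r_s)$ is then a chain.

The vector $z_{s+1}$ is supported in $I_s$ and $\|z_{s+1}\|_{r_s}=1$. By the Hahn--Banach theorem there are linear functionals $h_s$ with $|h_s(x)|\le\|I_sx\|_{r_s}$ and $h_s(z_{s+1})=1$. For $x\in c_{00}$ put
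\[
 Rx=\sum_{s\ge1}h_s(x)z_s .
\]
Then $|Rx|\le Ex$ for the shift $E$ of a sufficiently long initial segment. Lemma~\ref{lem:shift}(a) gives $\|R\|\le b_0$.

We have $Rz_{s+1}=z_s$. For $y=z_{a+1}+\dots+z_{a+n}$, with $a\ge1$, it follows that $\|y-Ry\|=\|z_{a+n}-z_a\|\le4$, whereas $\|y\|\ge\sqrt n$ by \eqref{eq:l2}. Normalize successive sums of this form with $n\to\infty$.
\end{proof}

\subsection{The Casazza property}

\begin{proposition}\label{prop:casazza}
The basis of $X$ has the Casazza property.
\end{proposition}
\begin{proof}
Suppose that $u_1<v_1<u_2<\cdots$, put $w_t=u_t+v_t$, and assume that
\[
 K^{-1}\|z'\|\le\|z''\|\le K\|z'\|\qquad(z\in\spn(w_t)).
\]
Take a special $j$ with $112K(K+1)\theta_j<1$. Write $n=n_j$, and define $\phi$ with $L=L_j$. Start from a test index $k_1>j$. Given $k_l$, choose a $k_l$-exact $z_l\in\spn(w_t)$ with $\phi(z_l)<1/n$, and set $A_l=\supp z_l''$ and $k_{l+1}=\sigma(k_l,A_l)$. Then $(k_l,A_l)_{l\le n}$ is $j$-special, and $z_l$ is supported in $(k_l,k_{l+1})$. Put
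\[
 x=\sum_{l\le n}z_l',\qquad y=\sum_{l\le n}z_l'' .
\]

\emph{A lower bound for $y$.} By \eqref{eq:mono} and \eqref{eq:exact},
\[
 1\le\|z_l\|\le(K+1)\|z_l''\|\le2(K+1)\bigl(\|z_l''\|_{k_l}+\theta_j\bigr).
\]
Hence $\|z_l''\|_{k_l}\ge1/(4(K+1))$, and
\begin{equation}\label{eq:lower}
 \|y\|\ge[y]_j\ge\frac{\theta_jn^{1/p_j}}{4(K+1)} .
\end{equation}

\emph{The special seminorm of $x$.} We show that $\|x\|_j\le1$. Each $z_l'$ is $k_l$-good, so $N_j(z_l')\le2$ and $N_j(x)\le2n$. Let $W$ be a word of length $d$ in $\cE_j$. If $d\ge L$, then Lemma~\ref{lem:shift}(a) and \eqref{eq:par2} give
\[
 c_j^{-d}[Wx]_j\le(b_j/c_j)^dN_j(x)\le1 .
\]

Suppose that $d<L$, and let $k>j$ be a test index. For $E\in\cE_j$, the vector $x_s$ in Lemma~\ref{lem:shift}(b) is $r_{s-1}$-good with $j<r_{s-1}<k$, since a reading index cannot equal $k$. Thus $\|x_s\|_k\le\tau_{r_{s-1}}(x_s)\le\theta_{j+1}$, and for every $z$,
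\[
 \|Ez\|_k\le c_j\|z\|_k+\theta_{j+1}N_j(z),\qquad N_j(Ez)\le c_jN_j(z).
\]
By induction, $c_j^{-d}\|Wz\|_k\le\|z\|_k+d\theta_{j+1}N_j(z)$. Goodness gives $\|z_l'\|_k\le2\theta_k$ for $k<k_l$ and $\|z_l'\|_k\le\theta_{k_l}$ for $k>k_l$. Therefore
\begin{equation}\label{eq:mismatch}
 c_j^{-d}\|Wz_l'\|_k\le2(L+1)\theta_{j+1}\le n^{-2}\qquad(k\ne k_l).
\end{equation}

Let $(k_i^*,A_i^*)_{i\le n}$ be any $j$-special sequence, and call $(i,l)$ a \emph{match} if $k_i^*=k_l$. There are at most $n$ matches, and they increase in both coordinates. If $(i,l)$ is a match with $i,l\ge2$, injectivity of $\sigma$ gives $(k_{i-1}^*,A_{i-1}^*)=(k_{l-1},A_{l-1})$. Working backwards from the last match, we see that every other match has $A_i^*=A_l$. Now consider the terms of
\[
 c_j^{-d}\sum_{i,l\le n}\|A_i^*Wz_l'\|_{k_i^*}.
\]
The pairs that are not matches contribute at most $1$ in total, by \eqref{eq:mismatch}. Each match other than the last contributes at most $\phi(z_l)<1/n$. The last contributes at most $c_j^{-d}N_j(Wz_l')\le2$. The sum is at most $4$, so $c_j^{-d}[Wx]_j\le4\theta_j\le1$. By \eqref{eq:words}, $\|x\|_j\le1$.

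\emph{An upper bound for $x$.} Every subsum of $x$ has $\|\cdot\|_j\le1$, and
\[
 V_{p_{j-1}}(z_l';\|\cdot\|_j)\le\theta_jN_j(z_l')\le1 .
\]
Lemma~\ref{lem:cut} with $\omega(G)=|G|$ gives $V_{p_{j-1}}(x;\|\cdot\|_j)\le2n^{1/p_{j-1}}$. Lemma~\ref{lem:ris}, applied to $z_l'/2$ with $m_l=k_l-1$, gives $D_j(x)\le12n^{1/p_{j-1}}$. By \eqref{eq:mono}, \eqref{eq:step} and \eqref{eq:par2},
\[
 \|x\|\le2N_{j-1}(x)\le28n^{1/p_{j-1}}\le28\theta_j^3n^{1/p_j}.
\]
Together with \eqref{eq:lower} and $\|y\|\le K\|x\|$, this gives $1\le112K(K+1)\theta_j^2$, contrary to the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:casazza}, no block sequence is equivalent to the usual basis of $c_0$ or $\ell_1$. So $X$ contains neither space, and is reflexive by James' theorem on unconditional bases \cite[Section 1.c]{LT}. We use the small perturbation principle \cite[Section 1.a]{LT}: for $M\in\sub(X)$ and $\eta>0$ there are a block subspace $Z$ and an automorphism $U$ of $X$ with $U(Z)\subset M$ and $\|U\|\|U^{-1}\|\le1+\eta$.

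Let $Y\in\sub(X)$, let $T$ be an operator on $Y$ with any target, and let $M\in\sub(Y)$. Take $Z$ and $U$ as above, and $R$ and $(y_n)$ from Proposition~\ref{prop:R}. The operator $R'=URU^{-1}|_Y$ maps $Y$ into $M$. The sequence $(Uy_n)$ lies in $M$, has no convergent subsequence, and satisfies $(T-TR')Uy_n\to0$. Thus $T-TR'\notin\Phi_+$, and
\[
 d_+(T)\le\|TR'\|\le(1+\eta)b_0\|T|_M\| .
\]
Hence $\LSF(Y)\le b_0<1+\varepsilon$.

Subprojectivity passes to subspaces and isomorphic copies, so it remains to exclude it for a block subspace $Z$. Let $(z_n)$ be its normalized block basis. Choose successive sets $G_i$ with $|G_i|=i$, and let $M$ be the closed span of the vectors $\sum_{n\in G_i}z_n$. By \eqref{eq:l2}, $\|z_n^*|_M\|\le i^{-1/2}$ for $n\in G_i$, and $z_n^*$ vanishes on $M$ for all other $n$. By Propositions~\ref{prop:flat} and~\ref{prop:casazza}, no member of $\sub(M)$ is complemented in $Z$.
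\end{proof}

\section{The Fredholm obstruction and classical spaces}\label{sec:B}

We use two classical facts about the lower semi-Fredholm class $\Phi_-$. The index is locally constant on $\Phi_-$ \cite[Chapter IV]{Kat}. If $S\notin\Phi_-$ and $\delta>0$, then $\|q_KS\|<\delta$ for some closed subspace $K$ of infinite codimension \cite{LS71,GM95}.

\begin{proposition}\label{prop:supplement}
Let $H\in\sub(X)$. If $d_+(J_\varepsilon)<1$ for some $0<\varepsilon\le1$, then $H+K=X$ for some closed subspace $K$ of infinite codimension.
\end{proposition}
\begin{proof}
The hypothesis gives $A\in\cL(X)$ and $r<1$ with $\|q_HA\|<r$ and $I-A\notin\Phi_+$. Let $t$ be the least number in $[0,1]$ for which $I-tA$ is not Fredholm. This operator is a limit of Fredholm operators of index zero. If it belonged to $\Phi_-$, it would have index zero and be Fredholm. Hence there is a closed $K$ of infinite codimension with $\|q_K(I-tA)\|<(1-r)/2$.

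Writing $x=tAx+(I-tA)x$, we obtain $x=h+k+x_1$ with $h\in H$, $k\in K$ and $\|x_1\|\le\frac{1+r}2\|x\|$. Here $\|h\|$ and $\|k\|$ are at most a fixed multiple of $\|x\|$. Repeat with $x_1$ and sum the resulting series.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $d_+(J_\varepsilon)<1$ for some $\varepsilon$, and take $K$ from Proposition~\ref{prop:supplement}. The natural map $H/(H\cap K)\to X/K$ is an isomorphism onto, so $H\cap K$ has infinite codimension in $H$. Superprojectivity gives a projection of $H$ onto some $N\in\sub(H)$ that vanishes on $H\cap K$. It factors through $X/K$, and so extends to a projection of $X$ onto $N$. Since always $d_+(J_\varepsilon)\le\|J_\varepsilon\|\le1$, the assertion about the radius follows.

If $\LSF(X)<\infty$, then $d_+(J_\varepsilon)<1$ for small $\varepsilon$. With $N$ as above, \eqref{eq:compl} gives
\[
 a_X(H)\le a_X(N)\le\LUSP(N)\LSF(X)\le\LUSP(H)\LSF(X).
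\]

Let $X\subset L_p(\mu)$, $M\in\sub(X)$ and $\eta>0$. By the Krivine--Maurey theorem \cite{KM81}, $M$ contains a subspace $H$ that is $(1+\eta)$-isomorphic to some $\ell_r$, $1\le r<\infty$. If $r>1$, the inequality just proved gives $a_X(M)\le(1+\eta)\LSF(X)$. If $r=1$, then $p=1$, and $H$ contains an infinite-dimensional subspace complemented in $L_1(\mu)$ \cite{KP62}. The same bound then follows from \eqref{eq:compl}. Thus $\LUSP(X)\le\LSF(X)$, and equality holds.

Finally let $X=C(K)$. If $K$ is scattered, every $M\in\sub(X)$ contains $c_0$ \cite{PS59}, and hence almost isometric copies of $c_0$ \cite{Jam64}. We conclude as before. Otherwise $X$ contains $C[0,1]$ \cite{PS59}, and so a copy $H$ of $\ell_2$. The Dunford--Pettis property gives $a_X(H)=\infty$, and both constants are infinite.
\end{proof}

\begin{corollary}
The constant $\LSF$ is infinite on $C[0,1]$ and on $L_p(0,1)$, $1<p<2$. If $H\subset L_1(0,1)$ is the closed span of a sequence of independent standard Gaussian variables, then $d_+(J_\varepsilon)=1$ for $0<\varepsilon\le1$.
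\end{corollary}
\begin{proof}
The spaces $C[0,1]$ and $L_p(0,1)$, $1<p<2$, are not subprojective \cite{OiSp15}. The subspace $H$ is Hilbertian, and $a_{L_1}(H)=\infty$ by the Dunford--Pettis property.
\end{proof}

\section{The ordinal obstruction on H.I. domains}\label{sec:C}

Let $X$ be H.I., meaning that no two members of $\sub(X)$ form a topological direct sum. Every operator on $X$ outside $\Phi_+$, with any target, is then strictly singular \cite[Theorem 4.2]{G07}.

Call a seminorm $p\le\|\cdot\|$ \emph{singular} if it is bounded below on no infinite-dimensional subspace. In that case every $M\in\sub(X)$ contains, for each $\delta>0$, a member of $\sub(X)$ on which $p\le\delta\|\cdot\|$ \cite[Section 2.c]{LT}. Hence the maximum of two singular seminorms is singular. For $M\in\sub(X)$, the seminorm $d_M=\dist(\cdot,M)$ is singular.

Assume throughout this section that $\LSF(X)<\infty$, and put $C=\LSF(X)+2$. For singular $p$, the identity into $\max\{\eta\|x\|,p(x)\}$ has $\inn=\eta$. As in \cite[Proposition 5.3]{Az}, taking $\eta$ small gives, for every $\delta>0$, a strictly singular $S\in\cL(X)$ with
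\begin{equation}\label{eq:ai}
 \|S\|\le C,\qquad p(x-Sx)\le\delta\|x\|\quad(x\in X).
\end{equation}

Let $\cT(p,K,V)$ be the tree of finite linearly independent sequences in $V$ on whose span $\|x\|\le Kp(x)$. For singular $p$ it is well-founded. Its \emph{rank} is the ordinal rank of the empty sequence, terminal nodes having rank $0$. Say that $K$ \emph{reaches} $\alpha$ if there is a singular $p$ such that $\cT(p,K,V)$ has rank at least $\alpha$ for every closed $V$ of finite codimension.

\begin{lemma}\label{lem:ranks}
\textup{(a)} The constant $3$ reaches $1$.

\textup{(b)} If $K$ reaches $\alpha\ge1$, then $3K$ reaches $\alpha+1$.

\textup{(c)} If $K\ge1$ reaches $\alpha_n$ for every $n$, then $12K$ reaches $\sup_n\alpha_n$.
\end{lemma}
\begin{proof}
(a) Take $M\in\sub(X)$ of infinite codimension. The unit ball of $M^\perp$ contains an infinite $\frac9{10}$-separated set, so it does not lie within distance $1/3$ of the finite-dimensional space $V^\perp$. Thus some $f$ in that ball has $\|f|_V\|>1/3$. Since $|f|\le d_M$, some unit vector of $V$ has $d_M>1/3$.

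(b) Given $V$, choose $0\ne x_0\in V$ with $\|x_0\|\le Kp(x_0)$, and a functional $f$ with $|f|\le p$ and $f(x_0)=p(x_0)$. Let $x=ax_0+y$, where $y$ is in the span of a node of $\cT(p,K,V\cap\ker f)$. Then $p(ax_0)=|f(x)|\le p(x)$ and $p(y)\le2p(x)$, so $\|x\|\le3Kp(x)$. We may therefore place $x_0$ in front of every node of that tree.

(c) Let $p_n$ be the corresponding seminorms and put $\delta=1/(2K)$. Choose decreasing $M_n\in\sub(X)$ with $p_n\le\delta\|\cdot\|$ on $M_n$. Let $M$ be the closed span of linearly independent vectors $m_n\in M_n$. Then $M_n'=M\cap M_n$ has finite codimension in $M$, and
\[
 p_n(x)\le2\dist(x,M_n')+\delta\|x\|\qquad(x\in X).
\]
In $X/M_n'$, choose finitely many norm-one functionals that $2$-norm the finite-dimensional space $M/M_n'$. Let $V_n\subset X$ be the preimage of their common kernel. On $V_n$ we have $\dist(x,M_n')\le3d_M(x)$. Hence $\cT(p_n,K,V\cap V_n)\subset\cT(d_M,12K,V)$ for all $n$ and $V$.
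\end{proof}

The constant grows at each of these steps. Property \eqref{eq:ai} allows us to restore it.

\begin{lemma}\label{lem:improve}
There is $B\ge3$, depending only on $C$, such that $B$ reaches every ordinal that $12B$ reaches.
\end{lemma}
\begin{proof}
Put $\gamma=1/(2C+1)$ and $t=1-\gamma$, so that $C\gamma=t/2$. Choose $m$ with $t^m\le1/48$, and let $B=2^{m+2}$, $K=12B$ and $\delta=1/(2K)$. Suppose that $K$ reaches $\alpha$ with the seminorm $p_0$. For $0\le k<m$, choose $S_k$ as in \eqref{eq:ai} for $p_k$, and define the singular seminorm $p_{k+1}(x)=\max\{p_k(x),\|S_kx\|/C\}$. Set
\[
 T=\sum_{k<m}\gamma t^kS_k+t^mI .
\]

Let $\|x\|\le Kp_0(x)$, and put $a_j=t^jp_j(x)$ and $\mu=p_m(Tx)+\delta\|x\|$. For $0\le j\le m$,
\[
 Tx-t^jx=\sum_{k<j}\gamma t^kS_kx+\sum_{j\le k<m}\gamma t^k(S_kx-x).
\]
We have $\gamma t^k\|S_kx\|\le a_{k+1}/2$, and $p_j\le p_k$ for $j\le k$. Applying $p_j$ gives
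\[
 a_j\le\mu+\tfrac12\sum_{k=1}^ja_k ,
\]
and hence $a_j\le2^j\mu$ by induction. The case $j=0$ gives $\|x\|\le K\mu$. Thus $\|x\|\le2Kp_m(Tx)$ and $\mu\le2p_m(Tx)$. Consequently
\[
 \|Tx\|\le\tfrac12\sum_{k=1}^ma_k+t^m\|x\|\le(2^{m+1}+2Kt^m)\,p_m(Tx)\le B\,p_m(Tx).
\]
So $T$ is injective on the span of each node of $\cT(p_0,K,T^{-1}V)$, and maps that tree into $\cT(p_m,B,V)$. Since $T^{-1}V$ has finite codimension, $B$ reaches $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $X$ is separable and $\LSF(X)<\infty$. By Lemmas~\ref{lem:ranks} and~\ref{lem:improve} and transfinite induction, $B$ reaches every countable ordinal.

Let $\mathcal U$ be the tree of finite sequences $((x_i,y_i))_{i\le n}$ in $X^2$ such that $(x_i)$ and $(y_i)$ are each linearly independent and
\[
 \|x\|\le3B\|x+y\|\qquad(x\in\spn(x_i),\ y\in\spn(y_i)).
\]
It is a Borel subset of the Polish space $\bigsqcup_n(X^2)^n$, and it is well-founded because $X$ is H.I. A well-founded analytic relation on a Polish space has countable rank \cite[Theorem 31.1]{Kec}. So $\mathcal U$ has countable rank.

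For singular $p$, choose $M\in\sub(X)$ on which $p\le\|\cdot\|/(2B)$, and an infinite linearly independent sequence $(y_i)$ in $M$. If $\|x\|\le Bp(x)$ and $y\in M$, then
\[
 \|x\|\le B\|x+y\|+\tfrac12\|y\|\le(B+\tfrac12)\|x+y\|+\tfrac12\|x\| ,
\]
and therefore $\|x\|\le3B\|x+y\|$. Thus $(x_i)_{i\le n}\mapsto((x_i,y_i))_{i\le n}$ embeds $\cT(p,B,X)$ in $\mathcal U$. The rank of $\mathcal U$ is then at least every countable ordinal, a contradiction.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem A comes arbitrarily close to the constant $1$, but our proof does not attain it. The gap between $b_j$ and $c_j$ is what controls long words in Proposition~\ref{prop:casazza}.

\begin{problem}
Is there a space with $\LSF(X)=1$ that is not subprojective?
\end{problem}

Separability enters Theorem C only through the countability of the rank of $\mathcal U$. We have not been able to remove it.

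\begin{problem}
Is $\LSF(X)$ infinite for every nonseparable H.I. space?
\end{problem}

Theorem B replaces the lifting hypothesis of \cite[Theorem A]{Az} by an intrinsic condition on $H$. It does not dispense with both.

\begin{problem}
Does $a_X(H)\le\LUSP(H)\LSF(X)$ hold for every $H\in\sub(X)$?
\end{problem}

\section{Conclusion}

A finite comparison constant does not characterize uniform subprojectivity. Backward shifts can take the place of projections, and they can do so with norm close to $1$ in a space with no subprojective subspace. The two constants nevertheless agree on subspaces of real $L_p$ and on real $C(K)$-spaces, where a Fredholm argument produces the missing projections. On separable H.I. spaces both constants are always infinite.

\end{document}
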